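# Critical damping of the dissipative two-state system at finite tunneling amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state dynamics of the Ohmic two-state system is analysed at finite tunneling amplitude $\Delta$. Simulations indicate that the critical dissipation decreases with $\Delta$, whereas an approximate theory predicts an increase. We prove that, for dissipation $\alpha\le0.51$, the imaginary-time correlation function is that of the scaling limit at a shifted dissipation $\alpha[1+c(\alpha)\Delta^2/\omega_c^2]$, up to higher-order terms. The coefficient $c(\alpha)$ is given explicitly. For a sharp cutoff, the critically damped (Toulouse) line is $\alpha_c=1/2-0.1753\,(\Delta/\omega_c)^2+O(\Delta^4/\omega_c^4)$. For some peaked reservoir spectra the shift has the opposite sign. Using the integrability of the scaling limit, we also obtain the low-frequency damping rate and oscillation frequency in closed form. They coincide, and the inelastic peaks merge, at $\alpha=0.3266$ rather than at the commonly quoted $1/3$.

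## 1 Introduction

Dissipation turns the oscillation of a tunneling system into over-damped relaxation. The standard model for this crossover is the spin-boson Hamiltonian [1],

$$
{\cal H}=-\frac{\Delta}{2}\sigma^x+\sum_i\omega_i a_i^\dagger a_i+\frac{\sigma^z}{2}\sum_i f_i(a_i^\dagger+a_i), \tag{1}
$$

with the Ohmic spectrum

$$
J(\omega)=\pi\sum_i f_i^2\delta(\omega-\omega_i)=2\pi\alpha\,\omega\, g(\omega/\omega_c). \tag{2}
$$

We set $\omega_c=1$. The cutoff function $g\ge0$ is assumed to be bounded, equal to one near zero, and zero at large argument. The main example is the sharp cutoff, $g=1$ on $[0,1]$ and $g=0$ elsewhere. For $\alpha<1$, the dynamics takes place on the scale of the effective tunneling amplitude,

$$
E=\Delta^{1/(1-\alpha)}. \tag{3}
$$

The limit $\Delta\to0$, with time measured in units of $1/E$, is called the scaling limit.

In this limit the oscillation has the quality factor $\cot[\pi\alpha/(2-2\alpha)]$, and it disappears at the Toulouse point $\alpha=1/2$ [2,3]. Kennes et al. [4] refined the description of the relaxation near this point. Costi and Kieffer [5] and Lesage, Saleur and Skorik [6] found that the inelastic peaks of the spectral function merge earlier, at a value usually quoted as $1/3$ [2].

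Less is known at finite $\Delta$. Völker [7] analysed quantum Monte Carlo data in a quasi-particle picture, and obtained critical dissipations below $1/2$. Nishiyama [8] diagonalized the model with a sharp cutoff and eighteen oscillators. He concluded that the critical dissipation decreases as $\Delta$ grows, and that the damping rate equals the frequency at $\alpha=1/3$. Zheng's unitary-transformation approximation [9] predicts an upward shift instead. Wang and Thoss [10] studied the boundary numerically for an exponential cutoff. The scaling equations of Anderson, Yuval and Hamann [11] show that close kink pairs renormalize $\alpha$ at order $\Delta^2$, but they use a hard-core regularization and have no error control.

In the present paper we carry out the Anderson–Yuval–Hamann idea for the Hamiltonian (1) itself, with a rigorous remainder bound at zero temperature. For the sharp cutoff, the correlation function has the Toulouse form on the line

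$$
\alpha_c(\Delta)=\frac12-\frac{e^{-\gamma}\lambda_{\rm GD}}{2}\,\Delta^2+O(\Delta^4)=\frac12-0.1753\,\Delta^2+O(\Delta^4). \tag{4}
$$

Here $\gamma$ is Euler's constant and $\lambda_{\rm GD}=0.62433$ is the Golomb–Dickman constant. To our knowledge, neither this coefficient nor a controlled determination of its sign has been given before.

Section 2 sets up the renormalization and proves its precision. Section 3 applies it to the dynamical susceptibility, and then derives the damping coefficients from the exact solution of the scaling limit. Section 4 summarizes the results and their limitations.

## 2 Application of the cutoff renormalization to the spin-boson model

In this section we derive an exact equation for the cutoff dependence of the correlation function. We then estimate its right-hand side and integrate it. The letters $A$ and $a_0$ denote positive constants that depend only on $g$ and may change from line to line.

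### 2.1 Renormalization scheme

Integrating out the oscillators at inverse temperature $\beta$ gives a ferromagnetic measure on periodic paths $\sigma_t=\pm1$ [12]. A path with $N$ kinks has the weight $Z^{-1}(\Delta/2)^Ne^{S}\,dt_1\cdots dt_N$, where

$$
S=-\frac12\iint K(t-u)(1-\sigma_t\sigma_u)\,dt\,du,\qquad K(t)=\frac\alpha2\int_0^\infty\omega g(\omega)e^{-\omega|t|}d\omega . \tag{5}
$$

We put $O=\sigma_0\sigma_\tau$. The ground-state correlation function $C(\tau)$ is the limit of $\langle O\rangle$ as $\beta\to\infty$ [12]. Define

$$
Q(s)=2\alpha\int_0^\infty g(\omega)\frac{1-e^{-\omega s}}{\omega}d\omega,\qquad q(s)=s\int_0^\infty[1-g(\omega)]e^{-\omega s}d\omega . \tag{6}
$$

For an interval $I$ of length $s$ we have $Q(s)=2\int_I\int_{I^c}K$. Moreover,

- $0\le K(t)\le A/(1+t^2)$ and $Q(s)=2\alpha\ln(1+s)+O(1)$;
- $sQ'(s)=2\alpha[1-q(s)]$, with $q(0)=1$ and $|q(s)|\le Ae^{-a_0s}$.

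The coefficient of the shift is

$$
c(\alpha)=\frac{\alpha}{1-\alpha}\int_0^\infty s\,q(s)\,e^{-Q(s)}\,ds. \tag{7}
$$

Let $C_*(\alpha;x)=\lim_{\Delta\to0}C(x/E)$ be the scaling function. Its existence is checked in Section 2.3.

**Theorem.** *Let $0<\alpha\le0.51$ and let $\Delta$ be small. There are numbers $\alpha'$ and $E'$, continuous in $\alpha$, with*

$$
\alpha'=\alpha\left[1+c(\alpha)\Delta^2+O(\Delta^4)\right],\qquad E'=E\left[1+O(\Delta^2|\ln\Delta|)\right], \tag{8}
$$

*such that, for all $\tau\ge0$,*

$$
\Big|C(\tau)-\frac{\alpha'}{\alpha}\,C_*(\alpha';E'\tau)\Big|\le A\left(\Delta^{13/6}+\Delta^2e^{-a_0\tau}\right). \tag{9}
$$

In the proof we allow $\alpha\le0.515$. We work at large finite $\beta$, where $K$ is periodized. This changes $K$ by $O(\beta^{-2})$ and $Q(s)$ by $O(s^2\beta^{-2})$. Kink pairs at a distance comparable to $\beta$ enter below only with exponentially small weight. All estimates are uniform in large $\beta$, so we suppress these corrections. The limit $\beta\to\infty$ is taken after integrating over a finite range of cutoffs.

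Restoring a cutoff $\Lambda$ replaces $Q(t)$ by $Q(\Lambda t)$. At $\Lambda=1$, this gives $\Lambda\partial_\Lambda K=(\alpha/2)\,q''(|t|)$. Two integrations by parts in (5) yield

$$
\Lambda\partial_\Lambda S=-\alpha N+2\alpha U,\qquad U=\sum_{i<j}\epsilon_{ij}\,q(t_j-t_i),\qquad \epsilon_{ij}=(-1)^{j-i+1}. \tag{10}
$$

Write $\langle\,\cdot\,;\cdot\,\rangle$ for the covariance. Then $\Delta\partial_\Delta C=\langle O;N\rangle$ and $\alpha\partial_\alpha C=\langle O;S\rangle$, and (10) gives

$$
(\Lambda\partial_\Lambda+\alpha\Delta\partial_\Delta)C=2\alpha\langle O;U\rangle . \tag{11}
$$

To evaluate the right-hand side, we remove a kink pair by flipping the spins between its two members. Flipping $I=[a,a+s]$ changes $S$ by $Y-Q(s)$, where

$$
Y=2\int_Idt\int_{I^c}du\,K(t-u)(1-\sigma_t\sigma_u),\qquad 0\le Y\le2Q(s). \tag{12}
$$

The sign $\epsilon_{ij}$ becomes $\epsilon=\sigma_a\sigma_{a+s}$. The observable $O$ changes sign when $I$ contains exactly one of $0$ and $\tau$. This happens on a set $B_s$ of positions $a$, of measure $2\min(s,\tau)$.

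For a function $F$ of the path, with translates $F_a$, put $[F]=\int da\,\langle O;F_a\rangle$. For a pair function $\psi$, the change of variables just described gives

$$
\Big\langle O;\sum_{i<j}\epsilon_{ij}\psi(t_j-t_i)\Big\rangle=\frac{\Delta^2}{4}\int_0^\infty ds\,\psi(s)e^{-Q(s)}\Big\{[\epsilon e^{Y}]-2\int_{B_s}da\,\langle O\,\epsilon e^{Y}\rangle\Big\}. \tag{13}
$$

The same identity holds with $\epsilon_{ij}$ and $\epsilon$ both replaced by one.

### 2.2 Precision of the renormalization scheme

We use the random-cluster representation. The time axis is broken by *cuts* and reconnected by *bonds*, and $C(\tau)$ is the probability that $0$ and $\tau$ are connected. Given the spin path, the cuts that are not kinks form an independent Poisson process. The following standard facts carry over from the lattice by time discretization [12,13].

(a) The cuts are dominated by a Poisson process of rate $\Delta$. In particular, the $k$-point kink density is at most $\Delta^k$.

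(b) Connection probabilities are bounded by those of independent percolation, with cuts of rate $\Delta/2$ and bonds of intensity $2K(t-u)$ on pairs $t<u$.

(c) The FKG and GHS inequalities hold.

Let $\rho=\langle N\rangle/\beta$ be the kink density, and let $\chi=\int\langle\sigma_0\sigma_t\rangle dt$. The second bound below is a quantitative form of the subcriticality found by Aizenman and Newman for inverse-square percolation [14].

**Lemma 1.** *For small $\Delta$ and every $\eta>0$,*

$$
\rho\le A\max(E,\Delta^2)\ln(1/\Delta),\qquad \chi\le A_\eta\,\Delta^{-\eta}/E. \tag{14}
$$

*Proof.* The function $p=\beta^{-1}\ln(Z/2)$ is nonnegative and convex in $\ln\Delta$, with slope $\rho$. Hence $\rho\le p(e\Delta)$, and it suffices to bound $p$.

Lower the cutoff to $\Lambda$ while replacing $\Delta$ by $\Delta\Lambda^\alpha$. By (10) and (a),

$$
|dp/d\ln\Lambda|\le A\Delta^2\Lambda^{2\alpha-1}\le A\max(E,\Delta^2)\qquad(E\le\Lambda\le1).
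$$

At $\Lambda=E$ the tunneling amplitude equals $E$, and $S\le0$ gives $p\le E/2$. Integration proves the first bound.

For the second bound we use the independent model (b). Call an interval $(y,x)$ an *island* if both ends are cuts and no bond joins it to its complement. The mean number of such bonds is $Q(x-y)$.

Take $r\ge1/E$, so that $n=\Delta r^{1-\alpha}\ge1$. Let $X$ count the islands with $x,-y\in[r,2r]$. Its mean is at least $a_0n^2$.

For two candidate intervals, the number of bonds leaving at least one of them is half the sum of three numbers: those leaving the first, the second, and their symmetric difference. The last has mean at least $Q(|x-x'|)+Q(|y-y'|)-A$. Both intervals are therefore free of outgoing bonds with probability at most

$$
Ar^{-2\alpha}(1+|x-x'|)^{-\alpha}(1+|y-y'|)^{-\alpha}.
$$

Including coincident ends, the second moment of $X$ is at most

$$
Ar^{-2\alpha}(\Delta r+\Delta^2r^{2-\alpha})^2\le An^4.
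$$

By the Schwarz inequality, $X>0$ with probability at least $a_0$.

Now take $r_k=M^k/E$ for $0\le k\le m$, with $M\ge4$. Except with probability $Am/M$, no bond joins $[-2r_{k-1},2r_{k-1}]$ to $|u|\ge r_k$ for any $1\le k\le m$. In that case an island on the scale $r_k$ can be spoiled only by bonds whose end nearer to the origin has modulus in $(2r_{k-1},2r_k]$. These sets of bonds are disjoint for different $k$, so they give independent trials. Thus the cluster of the origin leaves $[-2r_m,2r_m]$ with probability

$$
\theta\le(1-a_0)^m+Am/M .
$$

Choose $M=\ln^3(1/\Delta)$ and $m=\lceil A\ln\ln(1/\Delta)\rceil$. Then $\theta\le A/\ln^2(1/\Delta)$.

Put $L=Mr_m$, and consider the cluster of the origin within $[-L,L]$. Its mean number of exits, through the endpoints or through bonds, is

$$
\varphi\le2\theta+Ar_m/L+A\theta\ln L\le1/2 .
$$

Decomposing a connection at its first exit, the BK inequality [13] gives $\chi\le2L+\varphi\chi$. Hence $\chi\le4L$, which proves the second bound. ∎

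Put $\mu=\Delta^{-0.07}$ and $\bar\rho=\max(E,\Delta^2)\ln^2(1/\Delta)$. We have $1/(1-\alpha)<2.062$ and $\langle1-\sigma_t\sigma_u\rangle\le2\min(1,\rho|t-u|)$. Lemma 1 therefore gives

$$
\chi\le A\mu\Delta^{-2},\qquad \chi\bar\rho\le A\mu,\qquad \langle Y\rangle+\langle1-\epsilon\rangle\le As\bar\rho . \tag{15}
$$

The next lemma bounds a covariance integrated over all times by a local average. This is what makes the estimates uniform down to zero temperature.

**Lemma 2.** *Let $F$ depend only on the spins in a set $W$ that consists of an interval of length $l$ and $k$ further points. Then*

$$
\int da\,|\langle O;F_a\rangle|\le A(1+k+\Delta l)\,\chi\,\langle|F|\rangle . \tag{16}
$$

*Proof.* Let $m_x(W)$ be the mean of $\sigma_x$ conditioned on $\sigma\equiv+1$ on $W$. Both functions $\sigma_0+\sigma_\tau\pm\sigma_0\sigma_\tau$ are increasing. By FKG, the conditional mean of $O$, given any spins on $W$, differs from its value for plus spins by at most $2[m_0(W)+m_\tau(W)]$. Hence

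$$
|\langle O;F\rangle|\le4[m_0(W)+m_\tau(W)]\,\langle|F|\rangle .
$$

Split $W$ into at most $1+k+\Delta l$ blocks $B$ of length at most $1/\Delta$. By GHS, $m_x(W)\le\sum_Bm_x(B)$.

For $w\in B$, the quantity $m_x(B)$ is the probability that $x$ and $w$ are connected, given that $B$ contains no cut. By (a), this condition has probability at least $1/e$. Thus $m_x(B)\le e\langle\sigma_x\sigma_w\rangle$. Integration over translations gives (16). ∎

Applying (16) to the densities of $S$ and $N$ gives

$$
|\alpha\partial_\alpha C|+|\Delta\partial_\Delta C|\le A\mu . \tag{17}
$$

Next let $W\supseteq I$ be an interval, and split $Y=Y_1+Y_2$ according to whether $u$ in (12) lies inside or outside $W$. The power $Y_2^k$ is an integral of nonnegative products, each involving $k$ points outside $W$. For any function $F$ of the spins in $W$, Lemma 2 therefore gives

$$
|[FY_2^k]|\le A(1+k+\Delta|W|)\,\chi\,\langle|F|Y_2^k\rangle . \tag{18}
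$$

Take $W=I$, expand $\epsilon e^Y-1$ in powers of $Y$, and use (12) and (15). This gives $|[\epsilon e^Y]|\le A\mu\,s(1+\Delta s)e^{2Q(s)}$. From (13) we obtain the crude bound

$$
\Big|\Big\langle O;\sum_{i<j}\epsilon_{ij}\psi(t_j-t_i)\Big\rangle\Big|\le A\mu\Delta^2\int_0^\infty|\psi(s)|\,s(1+\Delta s)\,e^{Q(s)}ds . \tag{19}
$$

It holds also without the signs $\epsilon_{ij}$.

We now extract the leading terms. The symbol $P$ stands for any bound of the form $A(1+s)^A$.

**Lemma 3.** *There is a function $w(s)$, independent of $\Delta$ and $\tau$, with $|w|+|\partial_\alpha w|\le P$, such that*

$$
[\epsilon e^Y]=-4s\,\alpha\partial_\alpha C+w(s)\,\Delta\partial_\Delta C+O(P\Delta^{1/6}). \tag{20}
$$

*Proof.* Take $W=[a-R,a+s+R]$ with $R=\Delta^{-1/4}$. Let $Y_0$ be the integral (12) with $u\in I$ instead of $u\in I^c$. Then

$$
\epsilon e^Y-1=(Y+Y_0)+\Phi+T, \tag{21}
$$

where

$$
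\Phi=\epsilon e^{Y_1}-1-Y_1-Y_0,\qquad T=(\epsilon e^{Y_1}-1)(e^{Y_2}-1)+e^{Y_2}-1-Y_2 .
$$

The first term satisfies $\int da\,(Y+Y_0)=-4sS$. It gives the first term of (20) exactly.

For $T$, we expand in $Y_2$ and use (18), together with $Y_2\le\min(2Q(s),As/R)$. The result is

$$
|[T]|\le P\chi R^{-1}\big\langle|\epsilon e^{Y_1}-1|+Y_2\big\rangle\le P\mu/R .
$$

The function $\Phi$ depends only on the kink positions in $W$. It is bounded by $P$, and it vanishes if $W$ contains no kink. Write

$$
\Phi=\sum_j\phi_1(t_j)+\sum_{i<j}\phi_2(t_i,t_j)+\Phi_3 ,
$$

where the sums run over kinks in $W$. We choose $\phi_1$ and $\phi_2$ so that $\Phi_3=0$ whenever there are at most two kinks. The three parts are treated in turn.

*One kink.* Integration over $a$ gives $w_R(s)N$, with $w_R=\int\phi_1$. For a single kink outside $I$, at distance $r$ from it, we have $Y_1\le As/(1+r)$ and

$$
\phi_1=e^{Y_1}-1-Y_1\le P/(1+r)^2.
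$$

Sending $R\to\infty$ changes $Y_1$ by at most $As/R$. Hence $w_R$ has a limit $w$ with the stated bounds, and $|w_R-w|\le P\ln R/R$. By (17), this part contributes $w\,\Delta\partial_\Delta C+O(P\mu\ln R/R)$.

*Two kinks.* Integration over $a$ gives a pair sum with $|\psi|\le PR$ and range at most $2R+s$. By (19), it contributes at most $P\mu\Delta^2R^5$.

*Three or more kinks.* With $n$ kinks in $W$, we have $|\Phi_3|\le P\,n(n-1)(n-2)$. By (a), $\langle|\Phi_3|\rangle\le P(\Delta R)^3$. By (15) and (16), $|[\Phi_3]|\le P\mu\Delta R^3$.

The errors add up to at most

$$
P\mu\left(R^{-1}\ln R+\Delta R^3+\Delta^2R^5\right)\le P\Delta^{0.18}\ln(1/\Delta)\le P\Delta^{1/6}.\qquad∎
$$

### 2.3 Integration of the flow

For a general cutoff, $C$ depends only on $\Lambda\tau$, $\alpha$ and $y=\Delta/\Lambda$. The effective tunneling amplitude is $E=\Lambda y^{1/(1-\alpha)}$.

First keep $\alpha$ and $E$ fixed. Equations (11) and (19) give $|dC/d\ln\Lambda|\le Ay^{1.93}$, which is integrable as $\Lambda\to\infty$. Hence $C_*$ exists and is approached uniformly in $\tau$.

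The function $C_*$ depends on $g$ only through the unit of time. Indeed, interpolate linearly between two cutoff functions. The derivative of $Q$ is a constant plus an exponentially decaying function. The constant is absorbed in $\Delta$, and the rest vanishes in the limit by (19).

*Proof of the Theorem.* In the last term of (13), the bounds (12) and (15) give $\langle O\epsilon e^Y\rangle=C+O(P\bar\rho)$. That term therefore contributes $-4\min(s,\tau)C+O(P\bar\rho)$ to the braces. Insert this and (20) into (11) and (13). The factor $q(s)$ makes every polynomial $P$ integrable, and we obtain

$$
\Big\{\Lambda\partial_\Lambda+(\alpha-vy^2)\Delta\partial_\Delta+2(1-\alpha)\,c\,y^2(\alpha\partial_\alpha+1)\Big\}C=O\big(y^{13/6}+y^2e^{-a_0\Lambda\tau}\big). \tag{22}
$$

Here $c$ is given by (7), and $v=(\alpha/2)\int qe^{-Q}w\,ds$. The characteristics are

$$
\frac{d\ln\alpha}{d\ln\Lambda}=2(1-\alpha)\,c\,y^2,\qquad \frac{d\ln y}{d\ln\Lambda}=-(1-\alpha)-vy^2 . \tag{23}
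$$

Start from $\Lambda=1$ and $y=\Delta$. The variable $y$ decays as a power of $\Lambda$, and

$$
\frac{d\ln\alpha}{d(y^2)}=-c+O(y^2),\qquad \frac{d\ln E}{d\ln\Lambda}=O(y^2|\ln y|).
$$

Thus $\alpha$ stays below $0.515$, and $(\alpha,E)$ tends to a limit $(\alpha',E')$ satisfying (8). The limit depends continuously on the initial $\alpha$.

Along (23), the left-hand side of (22) equals $\alpha^{-1}d(\alpha C)/d\ln\Lambda$. Integrating the right-hand side gives the bound in (9).

It remains to identify the limit of $C$. At large $\Lambda$, replace the running $(\alpha,E)$ by $(\alpha',E')$. By (17), this changes $C$ by $O(y^{1.93}|\ln y|)$, which tends to zero. The limit is therefore $C_*(\alpha';E'\tau)$. ∎

## 3 Renormalization analysis of the dissipative tunneling

We now turn to the damping properties. We first transfer the Theorem to the dynamical susceptibility, and then evaluate the damping coefficients of the scaling limit.

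### 3.1 Dynamical susceptibility and the shift of the Toulouse point

Let $G(\omega)$ be the response of $\sigma^z$ to a perturbation $-h(t)\sigma^z/2$. On the imaginary axis,

$$
G(i\nu)=\int_0^\infty C(\tau)\cos\nu\tau\,d\tau .
$$

Define $G_*$ from $C_*$ in the same way.

**Corollary.** *For $\nu/E$ in a compact subset of $(0,\infty)$ and each $k\ge0$,*

$$
\partial_\nu^k\Big\{G(i\nu)-\frac{\alpha'}{\alpha E'}\,G_*(\alpha';i\nu/E')\Big\}=O\big(\Delta^{15/7}E^{-1-k}\big). \tag{24}
$$

*Proof.* Let $D(\tau)$ be the difference in (9). Both of its terms are Laplace transforms of positive measures of bounded mass, so $\tau^jD^{(j)}$ is bounded for every $j$.

For $\tau\ge1/E$, equation (9) gives $|D|\le A\Delta^{13/6}$. The Landau–Kolmogorov interpolation inequality on $[\tau,2\tau]$ then gives $\tau^jD^{(j)}=O(\Delta^{13/6-\eta})$ for any $\eta>0$. Split the cosine integral at $1/E$ and integrate the tail by parts twice. This proves the case $k=0$, with exponent $13/6-\eta$.

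The spectral representation bounds $\nu^{j+1}\partial_\nu^j$ of both terms in (24), for every $j$. A second interpolation gives the remaining cases. ∎

In [7,8], the susceptibility is fitted to a constant times $[(\nu+\lambda)^2+\tilde\omega^2]^{-1}$. With $F(\nu)=1/G(i\nu)$, the damping rate and the frequency are estimated in [8] as

$$
\lambda=\frac{F'}{F''}-\nu,\qquad \tilde\omega^2=\frac{2F}{F''}-(\nu+\lambda)^2 . \tag{25}
$$

Fix the fitting frequency $\nu/E'$, and assume $F''\ne0$ in the scaling limit. By (24), $\lambda/E'$ and $\tilde\omega^2/E'^2$ equal their scaling-limit values at $\alpha'$, up to $O(\Delta^{15/7})$. Suppose that a condition such as $\tilde\omega^2=0$ or $\tilde\omega^2=\lambda^2$ has a simple root $\alpha_0<0.51$ in the scaling limit. At finite $\Delta$, that root moves to

$$
\alpha_0-\alpha_0\,c(\alpha_0)\,\Delta^2+o(\Delta^2). \tag{26}
$$

Critical damping in the scaling limit occurs at the Toulouse point, where $G_*$ is known exactly [15]. We therefore define $\alpha_c(\Delta)$ by $\alpha'=1/2$. A solution exists by continuity, and (8) gives

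$$
\alpha_c=\tfrac12-\tfrac12c(\tfrac12)\Delta^2+O(\Delta^4).
$$

On this line the susceptibility has the Toulouse form up to a relative error $O(\Delta^{15/7})$, which is of higher order than the shift.

For the sharp cutoff, $q(s)=e^{-s}$ and $Q(s)=2\alpha[\ln s+\gamma+E_1(s)]$, where $E_1$ is the exponential integral. Hence

$$
c(\alpha)=\frac{\alpha\,e^{-2\alpha\gamma}}{1-\alpha}\int_0^\infty s^{1-2\alpha}e^{-s-2\alpha E_1(s)}\,ds . \tag{27}
$$

At $\alpha=1/2$, the integral is the Shepp–Lloyd representation of the Golomb–Dickman constant [16]. This proves (4).

The sign of the shift depends on the reservoir. If $g\le1$, then $q>0$, so $c>0$ and the critical dissipation decreases.

To see that it can also increase, write $Q(s)=2\alpha\ln(bs)+\delta Q(s)$, where $b>0$ is a constant and

$$
\delta Q(s)=2\alpha\int_0^\infty[1-g(\omega)]\,e^{-\omega s}\,\frac{d\omega}{\omega}.
$$

Integrating the identity $(s^2e^{-Q})'=se^{-Q}(2-2\alpha+2\alpha q)$ turns (7) into

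$$
c(\alpha)=b^{-2\alpha}\int_0^\infty s^{1-2\alpha}\left(1-e^{-\delta Q(s)}\right)ds . \tag{28}
$$

Take $g=1$ on $[0,1]$, $g=g_0$ on $(1,2]$, and $g=0$ beyond. As $g_0\to\infty$, the integral in (28) decreases to $-\infty$. For large $g_0$, therefore, $\alpha_c$ lies above $1/2$.

### 3.2 Low-frequency expansion and the damping properties

In this subsection we work in the scaling limit and use its published exact solution. The derivation has the usual status of Bethe-ansatz results.

The reservoir is a chiral field,

$$
j(x)=\int_0^\infty d\omega\,\sqrt\omega\,(a_\omega e^{i\omega x}+{\rm h.c.}),
$$

coupled to the spin through $\sqrt{\alpha/2}\,\sigma^zj(0)$. Its equation of motion is $(\partial_t+\partial_x)j=-\pi\sqrt{2\alpha}\,\sigma^z\delta'(x)$. This gives $j_{\rm out}=j_{\rm in}+\pi\sqrt{2\alpha}\,\dot\sigma^z$.

The incoming field acts as a bias $h=-\sqrt{2\alpha}\,j_{\rm in}$. Linear response then gives the known relation [17] for the elastic one-boson amplitude,

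$$
r(\omega)=1+2\pi i\alpha\,\omega\,G(\omega). \tag{29}
$$

Lesage and Saleur [18, Sec. 3.1] showed that low-energy scattering off the spin is generated by the commuting charges of Bazhanov, Lukyanov and Zamolodchikov [19]. In our normalization their result is

$$
\hat S=\exp\Big\{it_0I_1-\frac{i\,t_0^3}{12\lambda_3}I_3+O(t_0^5)\Big\},\qquad
\lambda_3=\frac{2\pi}{\alpha}\,\frac{\Gamma(3p)\,\Gamma(p+\frac12)^3}{\Gamma(p)^3\,\Gamma(3p+\frac32)}, \tag{30}
$$

where $p=\alpha/(2-2\alpha)$ and $t_0$ is a time scale. As in [18], the formula is continued analytically to $\alpha<1/2$.

The charge $I_1$ is the free boson energy. The charge $I_3$ is $\int dx/2\pi$ of the conformally ordered square of

$$
\tfrac12:\!j^2\!:-\;i\,\frac{1-\alpha}{\sqrt{2\alpha}}\,\partial_xj .
$$

Applying Wick's theorem and dropping total derivatives gives

$$
I_3=\int\frac{dx}{2\pi}:\Big\{\frac14j^4+\Big[\frac12-\frac{(1-\alpha)^2}{2\alpha}\Big](\partial_xj)^2\Big\}: . \tag{31}
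$$

The quartic term has zero mean in a one-boson state. In that state $I_1=\omega$ and $\langle I_3\rangle=\omega^3(3\alpha-1-\alpha^2)/\alpha$. The variance of $I_3$ first enters at order $\omega^6$. Hence

$$
r(\omega)=\exp\left[it_0\omega+i\kappa\,(t_0\omega)^3+O(\omega^5)\right],
$$

with

$$
\kappa(\alpha)=\frac{1-3\alpha+\alpha^2}{24\pi}\;\frac{\Gamma(p)^3\,\Gamma(3p+\frac32)}{\Gamma(3p)\,\Gamma(p+\frac12)^3}. \tag{32}
$$

Comparison with (29) gives $t_0=2\pi\alpha G(0)$ and

$$
\frac{{\rm Im}\,G(\omega)}{\omega}=\pi\alpha\,G(0)^2\Big[1+\Big(2\kappa-\frac1{12}\Big)(t_0\omega)^2+O(\omega^4)\Big]. \tag{33}
$$

The leading term is the Shiba relation [20]. The curvature is the coefficient whose sign was determined numerically in [5,6].

On the imaginary axis, the same expansion gives

$$
F(\nu)/F(0)=1+\tfrac12t_0\nu+\left(\tfrac1{12}+\kappa\right)(t_0\nu)^2+\cdots .
$$

At $\nu\to0$, the estimates (25) therefore become

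$$
\lambda=\frac{3}{(1+12\kappa)\,t_0},\qquad \frac{\tilde\omega^2}{\lambda^2}=\frac13+16\kappa . \tag{34}
$$

Two limits check these formulas. As $\alpha\to0$, we have $\kappa\simeq1/(2\pi\alpha)^2$ and $\tilde\omega/\lambda\simeq2/(\pi\alpha)$, which is the golden-rule result.

At $\alpha=1/2$, we have $\kappa=-1/24$, and the bracket in (33) is $1-2z^2/3$ with $z=t_0\omega/2$. This agrees with the expansion of the exact Toulouse line shape [15],

$$
\frac{2}{4+z^2}\left[\frac{\arctan z}{z}+\frac{\ln(1+z^2)}{z^2}\right].
$$

Also $\kappa'(1/2)<0$, so the line shape distinguishes $\alpha'$ from $1/2$ at first order.

By (33) and (34), the curvature at $\omega=0$ changes sign exactly where $\tilde\omega=\lambda$, namely at $\kappa=1/24$. This condition is not met at $\alpha=1/3$, where

$$
24\,\kappa(1/3)=\frac{5}{144\pi}\left[\frac{\Gamma(1/4)}{\Gamma(3/4)}\right]^4=0.847 .
$$

The inelastic peaks merge at the root of $24\kappa(\alpha)=1$,

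$$
\alpha^*=0.3266 . \tag{35}
$$

The fitted frequency vanishes at $\kappa=-1/48$, that is, at $\alpha=0.427$. The low-frequency fit thus gives a threshold below $1/2$ even as $\Delta\to0$. A fitted threshold below $1/2$ is consequently not, by itself, evidence of a finite-$\Delta$ effect. The effect of $\Delta$ is the additional displacement (26).

Finally, we compare with the data of [8] at $\alpha=\Delta=0.2$. Equation (34) gives $\tilde\omega/\lambda=2.40$ at $\alpha$ and $2.38$ at $\alpha'$. The reported values $\tilde\omega=0.124$ and $\lambda=0.052$ have the ratio $2.38$. That fit used finite frequencies and eighteen modes, so it tests (34) but does not resolve the shift.

## 4 Summary and discussions

We have proved that the leading correction to scaling of the ground-state correlation function, for $\alpha\le0.51$, is a shift of the dissipation strength together with changes of amplitude and time unit. The shift is given by (7) and (8). This turns the decrease of the critical dissipation reported in [8] into the quantitative law (4). Its sign is opposite to that of the approximation [9]. The decrease holds for every cutoff in our class with $g\le1$, but not for all Ohmic reservoirs.

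From the exact solution of the scaling limit, we have also obtained the closed forms (32)–(34). They replace the value $1/3$ of [2,5–8] by $0.3266$.

The Theorem controls imaginary times and nonzero imaginary frequencies, where the analyses of [7,8] were carried out. It does not control the continuation to the real axis or to the poles on the second sheet. For this reason $\alpha_c$ was defined through the Toulouse line shape. If (26) is assumed to extend to the real axis, the sharp cutoff gives $\alpha^*(\Delta)\simeq0.3266-0.077\Delta^2$; we have not proved this extension.

The results are asymptotic in $\Delta$, and the constants in the remainders have not been evaluated. Cutoff functions that deviate from one at arbitrarily low frequency, such as the exponential, are not covered.
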